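\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}_{BS}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
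\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ou}{\bar{u}}
\newcommand{\ov}{\bar{v}}
\newcommand{\ow}{\bar{w}}
\newcommand{\pist}{\pi_{\mathrm{st}}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dia}{\hfill$\diamond$}

\begin{document}

\title[Bott--Samelson atlases by rank one calculations]
{Total positivity and Poisson structures in Bott--Samelson atlases, by rank one calculations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected complex semisimple Lie group. Lu and Yu constructed Bott--Samelson atlases on a family of homogeneous spaces $G/Q$ that contains $G$, $G/T$, $G/B$ and $G/N$. They proved that every coordinate in these atlases is positive for the Lusztig positive structure, and that every chart presents the standard Poisson structure as a (localized) symmetric Poisson CGL extension. We give short proofs of both theorems, for all the spaces and all the charts. Positivity comes from two identities between $2\times 2$ matrices, with no use of generalized minors. The Poisson brackets come from the invariance properties of the coordinates and one calculation in $\mathfrak{sl}_2$, with no use of the Drinfeld double.
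\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and the main results}

\subsection{Introduction}
Let $G$ be a connected, simply connected complex semisimple Lie group. Lusztig's total positivity \cite{Lus} and Drinfeld's standard Poisson structure $\pist$ \cite{Dr} are both built from the copies of $SL(2,\CC)$ in $G$ attached to the simple roots. Lu and Yu \cite{LY} found that, on certain homogeneous spaces of $G$, one finite atlas is adapted to both. Its coordinates are subtraction-free in Lusztig's parameters, and their Poisson brackets have the triangular form required by the Goodearl--Yakimov theory of cluster structures \cite{GY}.

The proofs in \cite{LY} rest on a good deal of theory. For positivity, the coordinates are written in terms of generalized minors, which are then controlled by two theorems of Fomin and Zelevinsky \cite[Theorems 1.12 and 2.22]{FZ} and by the $\bi$-trail formula of Berenstein and Zelevinsky \cite[Theorem 5.8]{BZ01}. For the Poisson structure, each chart is identified, by means of the Drinfeld double of $G$, with a mixed product \cite{LM} of generalized Bruhat cells, and the theorem of Elek and Lu \cite{EL} is applied to the factors.

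In this paper we prove the same theorems without any of these results. Besides textbook facts on $G$ and $\pist$, we quote only the subtraction-free change of Lusztig's parameters between two reduced words, which is already needed to define the positive structure.

\subsection{Statements of main results and organization of the paper}

\begin{notation}
Fix opposite Borel subgroups $B=TN$ and $B^-=TN^-$ of $G$, with unipotent radicals $N$ and $N^-$, and a root vector $e_\al$ for each simple root $\al$. Let $W$ be the Weyl group, $\ell$ its length function, $w_0$ its longest element, and $\omega_1,\dots,\omega_d$ the fundamental weights. For $v\in W$ put
\[
N(v)=N\cap vNv^{-1},\qquad B(v)=B\cap vBv^{-1}=TN(v).
\]
Throughout, $Q$ is $B(v)$ or $N(v)$, and $T$ acts on $G/Q$ by left translation. \dia
\end{notation}

The Bott--Samelson atlas $\cA(G/Q)$ consists of one system of coordinates on $wB^-B/Q$ for each $w\in W$ and each choice of reduced words for $w_0w^{-1}$, $w$ and $v$. The following three theorems, stated with their original letters, are the main results of \cite{LY}.

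\begin{thmA}
Let $v\in W$ and $Q=B(v)$ or $N(v)$. Every coordinate of every chart in $\cA(G/Q)$ is a positive rational function for the Lusztig positive structure on $G/Q$.
\end{thmA}

\begin{thmB}
Let $v\in W$ and $Q=B(v)$ or $N(v)$. Every chart in $\cA(G/Q)$ presents the standard Poisson structure $\pi_{G/Q}$ as a symmetric Poisson CGL extension, localized when $Q=N(v)$. That is, $\cA(G/Q)$ is a $T$-Poisson--Ore atlas.
\end{thmB}

\begin{thmC}
In every chart of $\cA(G/Q)$, each coordinate has a complete Hamiltonian flow.
\end{thmC}

We recall the atlas in \S\ref{sec:atlas} and prove Theorem A in \S\ref{sec:pos}. The terms in Theorem B are defined in \S\ref{sec:CGL}, and Theorems B and C are proved in \S\ref{sec:poi}. Sections \ref{sec:CGL} and \ref{sec:poi} do not depend on \S\ref{sec:pos}.

\subsection{Outlines of the proofs and relation to earlier work}
The coordinates of a chart fall into three blocks, and each block is defined by a coset condition. We work with these conditions and never solve them for the coordinates.

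For Theorem A, we rewrite a product of negative one-parameter subgroups, one factor at a time, as a Bott--Samelson product times an element of $B$ (Lemma \ref{le:rewrite}). The point is to keep the element of $B$: it is again a positive product, for the reversed word. This inclusion and its images under two symmetries of $G$ give the positivity of all the coordinates. The relations in $SL(2,\CC)$ that we use are classical \cite{Lus,FZ}. The closest later work concerns $G/B$, where the Kazhdan--Lusztig decomposition of $wB^-B/B$ \cite{KL,KWY} is compared with all the totally nonnegative cells. Galashin, Karp and Lam \cite[\S\S5--6]{GKL} do this with subtraction-free Marsh--Rietsch parametrizations, and we compute over a semifield as they do. Bao and He \cite[Theorem A]{BH} obtain a product decomposition of the cells. We use neither result.

For Theorem B, we write the bracket with the quasitriangular $r$-matrix. For coordinates in different blocks, every root term vanishes by invariance (Lemma \ref{le:cross}). This kind of cancellation is familiar for minors \cite{GSV}, and the dichotomy on roots behind it occurs, inside the double, in \cite[\S A.2]{LY}. Within a block, we add one simple root at a time (Lemma \ref{le:step}). That idea and the bivector $\Pi_\bi$ it produces are due to Elek and Lu \cite{EL}. We prove what we need of it directly on $G/Q$, so that no auxiliary Poisson variety has to be identified with a chart. Theorem C follows by the argument of Lu and Mi \cite{LMi}, as it does in \cite{LY}.

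\begin{notation}
Let $\g,\h,\fb,\fb^-$ be the Lie algebras of $G,T,B,B^-$. For a simple root $\al$, let $(e_\al,h_\al,e_{-\al})$ be the $\mathfrak{sl}_2$-triple, and use the corresponding embedding $SL(2,\CC)\to G$ to define
\[
x_\al(c)=\begin{pmatrix}1&c\\0&1\end{pmatrix},\quad
y_\al(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\quad
\al^\vee(c)=\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix},\quad
p_\al(c)=\begin{pmatrix}c&-1\\1&0\end{pmatrix}.
\]
Put $\bar s_\al=p_\al(0)$, so that $p_\al(c)=x_\al(c)\bar s_\al$. Multiplying the $\bar s_\al$ along any reduced word of $w$ gives the same representative $\ow$ of $w$ \cite[\S1.4]{FZ}. We write $t^w=\ow^{-1}t\ow$ for $t\in T$, and $t^\lambda$ for the value of a character $\lambda$ at $t$.

A \emph{word} is a sequence $\bi=(\al_1,\dots,\al_n)$ of simple roots, and $s_j$ stands for $s_{\al_j}$. The reversed word is $\bi^{-1}$, and $\bi^*=(\al_1^*,\dots,\al_n^*)$, where $\al^*=-w_0\al$. The set of reduced words of $w$ is $\cR(w)$. We put $p_\bi(z)=p_{\al_1}(z_1)\cdots p_{\al_n}(z_n)$, define $x_\bi$ and $y_\bi$ in the same way, and set
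\[
N_w=N\cap \ow N^-\ow^{-1},\qquad N_w^-=N^-\cap\ow N^-\ow^{-1}.
\]
We use four standard facts (see \cite[Chapters 8 and 9]{Sp} and \cite[\S2.1]{FZ}).

\begin{itemize}
\item[(F1)] The products $\ow N^-\ow^{-1}=N_wN_w^-=N_w^-N_w$ and $B=N_wTN(w)$ are direct products of varieties.

\item[(F2)] For $\bw\in\cR(w)$, the map $p_\bw$ is an isomorphism from $\CC^{\ell(w)}$ onto $N_w\ow=N\ow\cap\ow N^-$. Hence $z$ is determined by either of the cosets $p_\bw(z)B$ and $B^-p_\bw(z)$.

\item[(F3)] There are an involutive automorphism $\theta$ and an involutive anti-automorphism $\tau$ of $G$, both exchanging $x_\al(c)$ and $y_\al(c)$, with $\theta(t)=t^{-1}$ and $\tau(t)=t$ for $t\in T$. They satisfy $\theta(p_\al(c))=p_\al(c)^{-1}$, $\theta(\ow_0)=\ow_0^{-1}$ and $\tau(\ow)=\ow^{-1}$.

\item[(F4)] $\ow_0\,y_{\al^*}(-c)\,\ow_0^{-1}=x_\al(c)$. (The sign is forced by $\ow_0\bar s_{\al^*}\ow_0^{-1}=\bar s_\al$.) \dia
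\end{itemize}
\end{notation}

\section{The Bott--Samelson atlas}\label{sec:atlas}

\subsection{An action of $B$ attached to a word}\label{ssec:action}
Each element of $Bs_\al B$ is uniquely of the form $p_\al(z)b$ with $z\in\CC$ and $b\in B$. A word $\bi=(\al_1,\dots,\al_n)$ therefore defines an algebraic action of $B$ on $\CC^n$, recursively:
\begin{equation}\label{eq:action}
b\cdot(z_1,z_2,\dots,z_n)=\big(\tilde z_1,\ \tilde b\cdot(z_2,\dots,z_n)\big),
\quad\text{where}\quad b\,p_{\al_1}(z_1)=p_{\al_1}(\tilde z_1)\,\tilde b .
\end{equation}
For $\xi\in\fb$, let $V_\bi(\xi)$ be the vector field $z\mapsto\frac{d}{d\varepsilon}\big|_{0}\exp(\varepsilon\xi)\cdot z$.

\begin{lemma}\label{le:action}
One has $V_\bi(\xi)z_j=(s_1\cdots s_{j-1}\al_j)(\xi)\,z_j$ for $\xi\in\h$, and $V_\bi(e_\al)z_j\in\CC[z_1,\dots,z_{j-1}]$ for every simple root $\al$.
\end{lemma}

\begin{proof}
The first claim follows from
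\begin{equation}\label{eq:tp}
t\,p_\al(z)=p_\al(t^{\al}z)\,t^{s_\al},\qquad t\in T.
\end{equation}
For the second, write $b\in N$ as $x_{\al_1}(c)m$ with $m\in N(s_1)$. The group $N(s_1)$ is the unipotent radical of the parabolic subgroup $B\cup Bs_1B$, so $p_{\al_1}(z_1)$ normalizes it. Thus $\tilde z_1=z_1+c$ and $\tilde b\in N$ in \eqref{eq:action}. By induction, $(b\cdot z)_j-z_j$ is a regular function of $b\in N$ and $z_1,\dots,z_{j-1}$. Now differentiate in $b$.
\end{proof}

\subsection{Construction of the charts}\label{ssec:charts}
For the rest of the paper fix $v,w\in W$, put $u=w_0w^{-1}$, and fix reduced words
\[
\bu=(\al_1,\dots,\al_k),\qquad \bw=(\al_{k+1},\dots,\al_{l_0}),\qquad \bv=(\al_{l_0+1},\dots,\al_l)
\]
of $u$, $w$ and $v$. Here $l_0=\ell(w_0)$ and $l=l_0+\ell(v)$. Note that $\ow_0=\ou\,\ow$.

Each $g\in wB^-B$ is uniquely $g=a\ow b$ with $a\in\ow N^-\ow^{-1}$ and $b\in B$. Define $z^\bu=(z_1,\dots,z_k)$, $z^\bw=(z_{k+1},\dots,z_{l_0})$, $z^\bv=(z_{l_0+1},\dots,z_l)$ and $t\in T$ by
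\begin{align}
a\ow&\in N_w\;p_\bu(z^\bu)^{-1}\,\ow_0,\label{eq:c1}\\
a\ow&\in N_w^-\;p_\bw(z^\bw),\label{eq:c2}\\
b&\in p_\bv(z^\bv)\,\ov^{-1}\,t\,N(v),\label{eq:c3}
\end{align}
and put $z_{l+i}=t^{\omega_i}$ for $1\le i\le d$.

To see that these conditions have unique solutions, use (F1) to write $a=a_+a_-=a'_-a'_+$ with $a_+,a'_+\in N_w$ and $a_-,a'_-\in N_w^-$, and $b\in ntN(v)$ with $n\in N_v$. The conditions become
\[
\ou\,a_-^{-1}=p_\bu(z^\bu),\qquad a'_+\ow=p_\bw(z^\bw),\qquad n\ov=p_\bv(z^\bv),
\]
which is the definition in \cite[\S2.3]{LY}. Since $\ou N_w^-=N_u\ou$, they are uniquely solvable by (F2). The map $a\mapsto(a_-,a'_+)$ is an isomorphism onto $N_w^-\times N_w$, its inverse being found by factoring $a'_+a_-^{-1}=(a'_-)^{-1}a_+$. We thus have isomorphisms
\[
(z_1,\dots,z_l):\ wB^-B/B(v)\to\CC^l,\qquad
(z_1,\dots,z_{l+d}):\ wB^-B/N(v)\to\CC^l\times(\CC^\times)^d .
\]

\begin{definition}[\cite{LY}]
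These isomorphisms, for all $w$, $\bu$, $\bw$ and $\bv$, form the \emph{Bott--Samelson atlas} $\cA(G/Q)$. The charts cover $G/Q$ because $BwB\subset wB^-B$. \dia
\end{definition}

\subsection{Invariance properties of the coordinates}
We regard all the $z_j$ as functions on $wB^-B\subset G$, and divide the indices into three \emph{blocks}
\[
I_1=\{1,\dots,k\},\qquad I_2=\{k+1,\dots,l\},\qquad I_3=\{l+1,\dots,l+d\}.
\]
The block $I_3$ is not used when $Q=B(v)$.

\begin{lemma}\label{le:inv}
\emph{(a)} For $j\in I_1\cup I_3$, the function $z_j$ is left $N_w$-invariant and right $N$-invariant.

\emph{(b)} For $j\in I_2\cup I_3$, it is left $N_w^-$-invariant.

\emph{(c)} For $t_1,t_2\in T$ one has $z_j(t_1gt_2)=t_1^{\lambda_j}t_2^{\mu_j}z_j(g)$, where
\[
(\lambda_j,\mu_j)=\begin{cases}
(-s_k\cdots s_{j+1}\al_j,\ 0),& j\in I_1,\\
(s_{k+1}\cdots s_{j-1}\al_j,\ 0),& j\in I_2,\\
(w\omega_{j-l},\ \omega_{j-l}),& j\in I_3.
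\end{cases}
\]
\end{lemma}

\begin{proof}
Left multiplication by $N_w$ or $N_w^-$ does not change $b$, and preserves \eqref{eq:c1} or \eqref{eq:c2} respectively. Right multiplication by $N$ changes neither $a$ nor $t$. For (c), write $t_1gt_2=(t_1at_1^{-1})\,\ow\,(t_1^wbt_2)$ and apply \eqref{eq:tp} in \eqref{eq:c1}--\eqref{eq:c3}.
\end{proof}

\section{Positivity of the coordinates}\label{sec:pos}

\subsection{The Lusztig positive structure}\label{ssec:Lus}
A rational function is \emph{subtraction-free} if it is a quotient of two nonzero polynomials with nonnegative integer coefficients. Let $\bw_0\in\cR(w_0)$. The Lusztig positive structure on $G/Q$ is given \cite[\S3.2]{LY} by the toric chart
\begin{equation}\label{eq:rho}
\rho(c)=y_{\bw_0}(c_1,\dots,c_{l_0})\;x_{\bv^{-1}}(c_l,\dots,c_{l_0+1})\;t_0\,Q,
\end{equation}
where $t_0=e$ if $Q=B(v)$, and $t_0\in T$ is defined by $t_0^{\omega_i}=c_{l+i}$ if $Q=N(v)$. A rational function $f$ on $G/Q$ is \emph{positive} if $f\circ\rho$ is subtraction-free. This notion does not depend on the reduced words, by the following result \cite[\S2]{Lus}, \cite[Theorem 3.1]{BZ97}.

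\begin{itemize}
\item[(F5)] If $\bi$ and $\bj$ are reduced words of the same element, then $x_\bi(c)=x_\bj(c')$ and $y_\bi(c)=y_\bj(c')$, where each component of $c'$ is a subtraction-free function of $c$.
\end{itemize}

\subsection{Rewriting positive products}
Let $K$ be a field containing $\CC$, and let $K_+\subset K^\times$ be a nonempty subset closed under addition, multiplication and division. In the rest of \S\ref{sec:pos}, all groups are replaced by their $K$-points. For a word $\bi$ of length $n$, put
\[
X_\bi=x_\bi(K_+^n),\qquad Y_\bi=y_\bi(K_+^n),\qquad P_\bi=p_\bi(K_+^n).
\]
Let $T_+$ be the group of all $t\in T$ with $t^\lambda\in K_+$ for every character $\lambda$. It contains $\al^\vee(K_+)$, and conjugation by it preserves each $X_\bi$ and each $Y_\bi$.

\begin{lemma}\label{le:rewrite}
For all words $\bi$ and $\bj$,
\begin{align}
X_\bi Y_\bj&\subset Y_\bj X_\bi T_+,\label{eq:XY}\\
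Y_\bi&\subset P_\bi X_{\bi^{-1}}T_+.\label{eq:YP}
\end{align}
\end{lemma}

\begin{proof}
Multiplying $2\times2$ matrices gives
\[
x_\al(a)y_\al(c)=y_\al\Big(\frac{c}{1+ac}\Big)\al^\vee(1+ac)\,x_\al\Big(\frac{a}{1+ac}\Big),
\qquad
y_\al(c)=p_\al(c^{-1})\,x_\al(c)\,\al^\vee(c).
\]
Since $x_\al(a)$ commutes with $y_\beta(c)$ for $\beta\neq\al$, repeated use of the first identity gives \eqref{eq:XY}. For \eqref{eq:YP}, write $\bi=(\al,\bj)$. By the second identity, \eqref{eq:XY}, and induction on the length,
\[
Y_\al Y_\bj\subset P_\al X_\al Y_\bj T_+\subset P_\al Y_\bj X_\al T_+
\subset P_\al P_\bj X_{\bj^{-1}}X_\al T_+=P_\bi X_{\bi^{-1}}T_+.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:two}
Let $w_1\in W$ and $\bi\in\cR(w_1)$, and let $\bj$ be any word. Then
\[
\text{\emph{(a)}}\ \ X_{\bi^{-1}}\subset P_\bi^{-1}B^-,\qquad\qquad
\text{\emph{(b)}}\ \ X_\bj T_+X_{\bi^{-1}}\,\ow_1\subset P_\bi B.
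\]
\end{lemma}

\begin{proof}
For (a), apply $\theta$ to \eqref{eq:YP} for the word $\bi^{-1}$, noting that $\theta(P_{\bi^{-1}})=P_\bi^{-1}$.

For (b), apply $\tau$ to \eqref{eq:YP}. As $\tau(P_\bi)\subset\tau(\ow_1N^-)=N\ow_1^{-1}$, we get $X_{\bi^{-1}}\ow_1\subset T_+Y_\bi N$. Then \eqref{eq:XY} and \eqref{eq:YP} give $X_\bj T_+X_{\bi^{-1}}\ow_1\subset X_\bj Y_\bi B\subset Y_\bi B\subset P_\bi B$.
\end{proof}

\subsection{Proof of Theorem A}

\begin{theorem}\label{th:pos}
Let $g=y\,x\,t_0$ with $y\in Y_{\bw_0}$, $x\in X_{\bv^{-1}}$ and $t_0\in T_+$. Then $g\in wB^-B$, and $z_j(g)\in K_+$ for $1\le j\le l+d$.
\end{theorem}

\begin{proof}
The word $(\bw,\bu^*)$ is a reduced word of $w\cdot w_0uw_0=w_0$, so $Y_{\bw_0}=Y_\bw Y_{\bu^*}$ by (F5). Applying \eqref{eq:YP} to $Y_\bw$ and then \eqref{eq:XY}, we obtain
\begin{equation}\label{eq:factor}
y=p\,y'\,b_1,\qquad p\in P_\bw,\quad y'\in Y_{\bu^*},\quad b_1\in X_{\bw^{-1}}T_+ .
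\end{equation}
Since $py'\in\ow N^-$, the element $g$ lies in $wB^-B$, and its decomposition $g=a\ow b$ is
\[
a\ow=p\,y'=y\,b_1^{-1},\qquad b=b_1x\,t_0 .
\]
We now read off the coordinates.

By \eqref{eq:c1}, $p\in N\ow$, (F4) and Lemma \ref{le:two}(b),
\[
p_\bu(z^\bu)\in\ow_0\,(py')^{-1}N=\big(\ow_0\,y'^{-1}\ow_0^{-1}\big)\,\ou N\subset X_{\bu^{-1}}\ou N\subset P_\bu B .
\]
By \eqref{eq:c2}, $y\in N^-$ and Lemma \ref{le:two}(a),
\[
p_\bw(z^\bw)\in N^-y\,b_1^{-1}=N^-b_1^{-1}\subset B^-P_\bw .
\]
By \eqref{eq:c3}, $\ov^{-1}B(v)\ov\subset B$ and Lemma \ref{le:two}(b),
\[
p_\bv(z^\bv)\in b\,\ov B=b_1x\,\ov B\subset P_\bv B .
\]
By (F2), all components of $z^\bu$, $z^\bw$ and $z^\bv$ lie in $K_+$. Finally, $t$ is the $T$-component of $b_1xt_0$, so it lies in $T_+$.
\end{proof}

Take for $K$ the field of rational functions in the parameters $c_i$ of \eqref{eq:rho}, and for $K_+$ the set of subtraction-free ones. Theorem \ref{th:pos} says that every $z_j\circ\rho$ is subtraction-free, which is Theorem A. The choice $K=\CC$, $K_+=\RR_{>0}$ shows that the totally positive part of $G/Q$ lies in every chart and has positive coordinates there.

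\begin{example}
Let $G=SL(3,\CC)$, with simple roots $\al,\beta$, and let $Q=B$, $\bw=(\al)$ and $\bu=(\al,\beta)$. With $\gamma=c_1+c_3$, the factorization \eqref{eq:factor} reads
\[
y_\al(c_1)y_\beta(c_2)y_\al(c_3)=p_\al(c_1^{-1})\cdot y_\beta(c_1c_2)\,y_\al\Big(\frac{c_3}{c_1\gamma}\Big)\cdot x_\al(\gamma)\,\al^\vee(\gamma),
\]
and one finds $(z_1,z_2,z_3)=(c_1c_2,\ c_2c_3/\gamma,\ 1/\gamma)$. \dia
\end{example}

\section{Symmetric Poisson CGL extensions and Hamiltonian flows}\label{sec:CGL}

\subsection{Definitions}
We recall the notion of \cite{GY} in the form given in \cite[\S4.1]{LY}.

\begin{definition}\label{de:CGL}
Let a torus $\TT$ act by Poisson automorphisms on a Poisson algebra $R=\CC[z_1,\dots,z_n]$, with $z_j$ of weight $\chi_j$. Then $R$ is a \emph{symmetric $\TT$-Poisson CGL extension} if there are $h_j,h'_j\in\operatorname{Lie}\TT$, with $\chi_j(h_j)\neq0$ and $\chi_j(h'_j)\neq0$, such that for all $i<j$
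\[
\{z_i,z_j\}=-\chi_i(h_j)z_iz_j-f_{ij}=\chi_j(h'_i)z_iz_j-f_{ij}
\quad\text{with}\quad f_{ij}\in\CC[z_{i+1},\dots,z_{j-1}].
\]
A \emph{localized} one is obtained by inverting finitely many prime elements $f$ that are weight vectors and satisfy $\{f,R\}\subset fR$.

A $T$-invariant chart on a $T$-Poisson variety \emph{presents} the Poisson structure as such an extension if the algebra of functions on the chart has this form in the given coordinates, with $T$ acting through an embedding $T\to\TT$. An atlas of such charts is a \emph{$T$-Poisson--Ore atlas}. \dia
\end{definition}

\subsection{Completeness of Hamiltonian flows}

\begin{lemma}[cf.\ \cite{LMi}]\label{le:flow}
Suppose that a Poisson bracket on $\CC^l\times(\CC^\times)^m$ satisfies $\{z_i,z_j\}=\kappa_{ij}z_iz_j-f_{ij}$ for $i<j$, where $\kappa_{ij}\in\CC$, $f_{ij}\in\CC[z_{i+1},\dots,z_{j-1}]$, and $f_{ij}=0$ for $j>l$. Then every $z_j$ has a complete Hamiltonian flow.
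\end{lemma}

\begin{proof}
Along the flow $z_j$ is constant. Each other $z_i$ satisfies $\dot z_i=\kappa z_i+f$, where $\kappa$ is constant and $f$ is a polynomial in the coordinates with index strictly between $i$ and $j$. By induction on $|i-j|$, these linear equations have entire solutions. For $i>l$ one has $f=0$, so $z_i$ never vanishes.
\end{proof}

\section{The Poisson brackets in a Bott--Samelson chart}\label{sec:poi}

\subsection{The Poisson structure $\pi_{G/Q}$}
Fix a nondegenerate invariant symmetric form $\la\,,\ra$ on $\g$, and use the same symbol for the induced form on $\h^*$. Let $H_1,\dots,H_d$ be an orthonormal basis of $\h$. For all positive roots $\beta$, normalize root vectors by $\la e_\beta,e_{-\beta}\ra=2/\la\beta,\beta\ra$. With $\xi\wedge\eta=\xi\otimes\eta-\eta\otimes\xi$, put
\[
\Lambda=\sum_{\beta>0}\frac{\la\beta,\beta\ra}{2}\,e_{-\beta}\wedge e_\beta,\qquad
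r=\sum_{q=1}^d H_q\otimes H_q+\sum_{\beta>0}\la\beta,\beta\ra\,e_{-\beta}\otimes e_\beta .
\]
Superscripts $L$ and $R$ denote left and right invariant fields, so $\xi^L$ differentiates along $g\exp(\varepsilon\xi)$ and $\xi^R$ along $\exp(\varepsilon\xi)g$. The standard Poisson structure is
\begin{equation}\label{eq:pist}
\pist=\Lambda^L-\Lambda^R=r^L-r^R,
\end{equation}
where the second equality holds because $r-\Lambda$ is the Casimir element. We use the following textbook facts \cite{ES}. The bivector $\pist$ is multiplicative, $\pist(gg')=g\,\pist(g')+\pist(g)\,g'$. It is invariant under left and right translation by $T$. It is tangent to $B$ and to $B^-$, or equivalently $[\fb,\Lambda]\subset\wedge^2\fb$ and $[\fb^-,\Lambda]\subset\wedge^2\fb^-$.

\begin{lemma}\label{le:coiso}
Let $M=N(w)$ or $N_w^-$, for any $w\in W$. If two local functions $f,f'$ on $G$ are both left $M$-invariant, or both right $M$-invariant, then so is $\{f,f'\}$.
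\end{lemma}

\begin{proof}
We treat $M=N(w)$; for $N_w^-$, reverse the signs of all roots. The Lie algebra $\fl$ of $M$ is spanned by the root vectors $\xi$ whose root $\gamma$ satisfies $\gamma>0$ and $w^{-1}\gamma>0$. For such $\xi$, the element $[\xi,\Lambda]\in\wedge^2\fb$ is a sum of terms $\xi_1\wedge\xi_2$, where $\xi_1,\xi_2\in\fb$ have weights $\gamma_1,\gamma_2$ with $\gamma_1+\gamma_2=\gamma$. At least one $w^{-1}\gamma_i$ has positive height, and then $\xi_i\in\fl$. Hence $[\xi,\Lambda]\in\fl\wedge\g$.

If $f$ and $f'$ are left $M$-invariant, then $\xi^R\{f,f'\}=[\xi,\Lambda]^R(df,df')=0$. The right invariant case is the same, with $L$ in place of $R$.
\end{proof}

In particular $\pist$ descends to a Poisson structure $\pi_{G/Q}$ on $G/Q$, and the brackets of the $z_j$ may be computed on $G$. Multiplicativity gives
\begin{equation}\label{eq:mult}
\pi_{G/Q}(g\cdot o)=g\cdot\pi_{G/Q}(o)+\pist(g)\cdot o,\qquad g\in G,\ o\in G/Q .
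\end{equation}
Every term of $\Lambda$ has a factor in $\fb$, so $\Lambda^L$ projects to zero on $G/B$. Thus
\begin{equation}\label{eq:GB}
\pi_{G/B}(o)=-\Lambda\cdot o,\qquad o\in G/B .
\end{equation}
Since one of $e_\beta,e_{-\beta}$ fixes $\ov B$ for each $\beta$, it follows that $\pi_{G/B}(\ov B)=0$.

\subsection{Brackets between different blocks}

\begin{lemma}\label{le:cross}
If $i\in I_2\cup I_3$ and $j\in I_1\cup I_3$, then
\[
\{z_i,z_j\}=\big(\la\mu_i,\mu_j\ra-\la\lambda_i,\lambda_j\ra\big)z_iz_j .
\]
\end{lemma}

\begin{proof}
We use $\pist=r^L-r^R$ and Lemma \ref{le:inv}. The terms $H_q\otimes H_q$ give the right-hand side. A positive root $\beta$ contributes a multiple of
\[
(e_{-\beta}^Lz_i)(e_\beta^Lz_j)-(e_{-\beta}^Rz_i)(e_\beta^Rz_j).
\]
Here $e_\beta^Lz_j=0$, because $z_j$ is right $N$-invariant. If $w^{-1}\beta<0$, then $e_\beta$ is tangent to $N_w$, so $e_\beta^Rz_j=0$. Otherwise $e_{-\beta}$ is tangent to $N_w^-$, so $e_{-\beta}^Rz_i=0$.
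\end{proof}

\subsection{Brackets within a block}
For a simple root $\al$, put $\al^\#=\frac12\la\al,\al\ra h_\al$, so that $\chi(\al^\#)=\la\chi,\al\ra$ for $\chi\in\h^*$, and let
\[
\xi_\al(z)=z\,\al^\#-\la\al,\al\ra\,e_\al\in\fb .
\]

\begin{lemma}\label{le:sl2}
At $p=p_\al(z)$ one has $\pist(p)=\dfrac{dp}{dz}\wedge p\,\xi_\al(z)$.
\end{lemma}

\begin{proof}
The spaces spanned by the $e_\beta$ and by the $e_{-\beta}$, for $0<\beta\neq\al$, are stable under $\Ad_p$ and dual to each other under $\la\,,\ra$. The terms of $\Lambda$ with $\beta\ne\al$ add up to the skew-symmetrized canonical element of this pairing, so their sum is fixed by $\Ad_p$. In $\mathfrak{sl}_2$,
\[
p^{-1}\frac{dp}{dz}=\Ad_{p^{-1}}e_\al=-e_{-\al},\qquad
\Ad_{p^{-1}}e_{-\al}=zh_\al-e_\al+z^2e_{-\al}.
\]
Hence $p^{-1}\pist(p)=\Lambda-\Ad_{p^{-1}}\Lambda=\frac12\la\al,\al\ra\,e_{-\al}\wedge(2e_\al-zh_\al)=(-e_{-\al})\wedge\xi_\al(z)$.
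\end{proof}

For any word $\bi=(\al_1,\dots,\al_n)$, define a bivector field on $\CC^n$ by
\[
\Pi_\bi=\sum_{i=1}^n\frac{\partial}{\partial z_i}\wedge V_{(\al_{i+1},\dots,\al_n)}\big(\xi_{\al_i}(z_i)\big),
\]
where the $i$-th vector field $V$ acts on the variables $z_{i+1},\dots,z_n$. By Lemma \ref{le:action}, for $i<j$,
\begin{equation}\label{eq:Pi}
\begin{aligned}
\Pi_\bi(dz_i,dz_j)&=\la\al_i,\ s_{i+1}\cdots s_{j-1}\al_j\ra\,z_iz_j-f_{ij}\\
&=-\la s_1\cdots s_{i-1}\al_i,\ s_1\cdots s_{j-1}\al_j\ra\,z_iz_j-f_{ij},
\end{aligned}
\end{equation}
where $f_{ij}=\la\al_i,\al_i\ra V_{(\al_{i+1},\dots,\al_n)}(e_{\al_i})z_j$ lies in $\CC[z_{i+1},\dots,z_{j-1}]$.

Call a morphism $F:\CC^n\to G/Q$ \emph{$\bi$-adapted} if it is $B$-equivariant for the action of \S\ref{ssec:action}, and $dF(\Pi_\bi(z))=\pi_{G/Q}(F(z))$ for all $z$.

\begin{lemma}\label{le:step}
If $F$ is $\bi$-adapted, then $\tilde F(z_0,z)=p_\al(z_0)\cdot F(z)$ is $(\al,\bi)$-adapted.
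\end{lemma}

\begin{proof}
Equivariance is immediate from \eqref{eq:action}. Apply \eqref{eq:mult} with $g=p_\al(z_0)$ and $o=F(z)$. The first term is $d\tilde F(\Pi_\bi)$. By Lemma \ref{le:sl2} and the equivariance of $F$, the second is $d\tilde F\big(\frac{\partial}{\partial z_0}\wedge V_\bi(\xi_\al(z_0))\big)$. Their sum is $d\tilde F(\Pi_{(\al,\bi)})$.
\end{proof}

\begin{proposition}\label{pr:block}
Let $i<j$ lie both in $I_2$ or both in $I_1$. Then
\[
\{z_i,z_j\}=-\la\lambda_i,\lambda_j\ra z_iz_j-f_{ij}\quad\text{with}\quad f_{ij}\in\CC[z_{i+1},\dots,z_{j-1}].
\]
\end{proposition}

\begin{proof}
\emph{The block $I_2$.} The point $eB\in G/B$ is adapted to the empty word. By Lemma \ref{le:step}, the map $z\mapsto p_\bv(z)B$ is $\bv$-adapted.

Consider the $G$-equivariant map $\psi:G/B(v)\to G/B$, $gB(v)\mapsto g\ov B$. It is Poisson, by \eqref{eq:mult} and $\pi_{G/B}(\ov B)=0$. It maps $B/B(v)$ isomorphically onto $B\ov B/B$, and $\pi_{G/B(v)}$ is tangent to $B/B(v)$ because $\pist$ is tangent to $B$. Hence the lift $z\mapsto p_\bv(z)\ov^{-1}B(v)\in B/B(v)$ is also $\bv$-adapted. By Lemma \ref{le:step} again,
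\[
F(\zeta)=p_{(\bw,\bv)}(\zeta)\,\ov^{-1}B(v),\qquad \zeta=(\zeta_{k+1},\dots,\zeta_l),
\]
is $(\bw,\bv)$-adapted.

By \eqref{eq:c2} and \eqref{eq:c3}, one has $z_j(F(\zeta))=\zeta_j$ for $j\in I_2$. So \eqref{eq:Pi} gives the required formula on the image of $F$. Both sides of the formula are left $N_w^-$-invariant, by Lemmas \ref{le:inv} and \ref{le:coiso}. Again by \eqref{eq:c2} and \eqref{eq:c3}, the $N_w^-$-translates of the image of $F$ fill $wB^-B/B(v)$. The formula therefore holds everywhere.

\emph{The block $I_1$.} These coordinates depend only on $gB$, so we work on $G/B$. The involution $\theta$ exchanges the root spaces of $\beta$ and $-\beta$, whence $\theta(\Lambda)=-\Lambda$. By \eqref{eq:GB}, the map $\phi(gB)=\theta(g)\ow_0B$ is anti-Poisson. Since $\theta(N_w)=N^-_{ww_0}=N^-_{u^{-1}}$, applying $\theta$ to \eqref{eq:c1} gives
\[
\theta(a\ow)\,\ow_0\in N^-_{u^{-1}}\;p_{\bu^{-1}}(z_k,\dots,z_1).
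\]
Compare this with \eqref{eq:c2}. It says that $(z_k,\dots,z_1)$ is the pullback by $\phi$ of the second block of a chart on $u^{-1}B^-B/B$ with middle word $\bu^{-1}$. The weights of that block are $-\lambda_k,\dots,-\lambda_1$. The reversal of the order cancels the sign coming from $\phi$, so the formula follows from the first case.
\end{proof}

Since $\mu_j=0$ for $j\le l$, and $\la\mu_i,\mu_j\ra=\la\lambda_i,\lambda_j\ra$ for $i,j\in I_3$, Lemma \ref{le:cross} and Proposition \ref{pr:block} together give all the brackets.

\begin{theorem}\label{th:bracket}
For $i<j$,
\[
\{z_i,z_j\}=\begin{cases}
-\la\lambda_i,\lambda_j\ra z_iz_j-f_{ij},& i,j\in I_1\ \text{ or }\ i,j\in I_2,\\
\phantom{-}\la\lambda_i,\lambda_j\ra z_iz_j,& i\in I_1,\ j\in I_2\cup I_3,\\
-\la\lambda_i,\lambda_j\ra z_iz_j,& i\in I_2,\ j\in I_3,\\
\phantom{-}0,& i,j\in I_3,
\end{cases}
\]
where $f_{ij}\in\CC[z_{i+1},\dots,z_{j-1}]$.
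\end{theorem}

\begin{example}
Let $G=SL(2,\CC)$, $\la\al,\al\ra=2$, $v=w=s_\al$ and $Q=N(v)=\{e\}$. Then $(\lambda_1,\lambda_2,\lambda_3)=(\al,-\al,-\al/2)$, and
\[
g=\begin{pmatrix}z_1z_3&(z_1z_2-1)/z_3\\ z_3&z_2/z_3\end{pmatrix},\qquad
\begin{aligned}
\{z_1,z_2\}&=2z_1z_2-2,\\
\{z_1,z_3\}&=z_1z_3,\\
\{z_2,z_3\}&=-z_2z_3 .
\end{aligned}
\]
This recovers the familiar relations $\{g_{11},g_{21}\}=g_{11}g_{21}$ and $\{g_{11},g_{22}\}=2g_{12}g_{21}$. \dia
\end{example}

\subsection{Proof of Theorem B and Theorem C}
Let $Q=N(v)$. By Theorem \ref{th:bracket}, $R=\CC[z_1,\dots,z_{l+d}]$ is a Poisson algebra. Let $\TT=T\times T\times T$ act on $R$, giving $z_j$ the weight
\[
\chi_j=(\lambda_j,0,0),\quad(0,\lambda_j,0),\quad(0,0,\lambda_j)\qquad\text{for}\quad j\in I_1,\ I_2,\ I_3\ \text{ respectively}.
\]
The diagonal $T\subset\TT$ acts by left translation, which is Poisson. The bracket of two coordinates in one block involves only that block, and $\TT$ acts on a block through a single factor $T$, so this bracket is preserved. The other brackets are multiples of $z_iz_j$, and they are preserved too.

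Let $(\,\cdot\,|\,\cdot\,)$ be the symmetric form on $\h^*$ for which $w\omega_1,\dots,w\omega_d$ is an orthonormal basis. Define a symmetric form $\Omega$ on $(\operatorname{Lie}\TT)^*=(\h^*)^3$ by
\[
\Omega(\nu,\nu')=\la\nu_2+\nu_3-\nu_1,\ \nu'_2+\nu'_3-\nu'_1\ra-\la\nu_3,\nu'_3\ra+(\nu_3\,|\,\nu'_3).
\]
Put $f_{ij}=0$ in the last three cases of Theorem \ref{th:bracket}. That theorem then reads
\[
\{z_i,z_j\}=-\Omega(\chi_i,\chi_j)\,z_iz_j-f_{ij},\qquad i<j .
\]
For $j\le l$ the weight $\lambda_j$ is a root, so $\Omega(\chi_j,\chi_j)=\la\lambda_j,\lambda_j\ra\neq0$. For $j>l$ one has $\Omega(\chi_j,\chi_j)=1$. Thus $h_j=-h'_j=\Omega(\,\cdot\,,\chi_j)\in\operatorname{Lie}\TT$ satisfy Definition \ref{de:CGL}.

The coordinates $z_j$ with $j\in I_3$ are prime weight vectors with $\{z_j,R\}\subset z_jR$, and inverting them gives $\CC[wB^-B/N(v)]$. This proves Theorem B for $Q=N(v)$. For $Q=B(v)$, omit the block $I_3$ and the third factor of $\TT$; nothing is then inverted.

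Theorem C follows from Theorem \ref{th:bracket} and Lemma \ref{le:flow}. \qed

\end{document}
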